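# Local times and the stochastic heat equation: absolute continuity and a transition at index 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenbaum, Foondun and Khoshnevisan showed that the solution $U$ of the linear stochastic heat equation is locally equivalent in law to a perturbation of Dynkin's Gaussian process. We remove the perturbation under the same hypotheses. We then compare $U$ with the local time $L$ itself. For stable-like processes of index $\beta\in(1,2)$, on intervals where $L$ is positive, the law of $\sqrt{2L}$ is absolutely continuous with respect to that of $U$ if $\beta>3/2$. It is singular if $\beta\le 3/2$.

## 1. Introduction

We use the setting of [EFK]. Let $X$ be a Borel right process on a locally compact separable metric space $E$, with generator $\mathcal L$. It has transition densities and a dual with respect to a Radon measure $m$, and the semigroups $P_t$ and $P_t^*$ commute. The product $P_t^*P_t$ is the semigroup of a symmetric Borel right process $\bar X$, with transition densities $\bar p_t$. The potential densities $\bar u_\alpha=\int_0^\infty e^{-\alpha s}\bar p_s\,ds$ are finite and continuous.

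We compare three fields:

- the mild solution of $\partial_tU=\mathcal LU+\dot{\mathcal W}$, $U(0,\cdot)=0$, driven by space-time white noise, which at time $t$ is centered Gaussian with covariance $\int_0^t\bar p_s\,ds$;
- Dynkin's centered Gaussian process $\eta_\alpha$, with covariance $\bar u_\alpha$;
- the local time $L_T^x$ of $\bar X$, normalized as an occupation density.

### Known results

Foondun, Khoshnevisan and Nualart [FKN] showed for Lévy processes that $U$ and $L$ have the same spatial continuity and Hölder properties. The main theorem of [EFK] explains this. It gives an independent decomposition $\eta_\alpha=V_\alpha+S_\alpha$, where $V_\alpha$ is equivalent in law to $U(t,\cdot)$ on compact sets and $S_\alpha$ is smoother than $V_\alpha$. Dynkin's theorem then makes the law of $L+\eta_\alpha^2/2$, at an exponential time of rate $\alpha$, absolutely continuous with respect to that of $\eta_\alpha^2/2$.

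This link passes through two additive perturbations, and the second is as rough as $L$. It transfers only properties that survive both. Related work establishes particular properties, such as moduli of continuity and variations of local times [MR, MR2, MR3, FR] and of heat equations [TX]. The Ray–Knight theorem of [EKMRS] yields a Gaussian weak limit when the local time tends to infinity.

Direct comparisons of laws are classical in special cases. For one-dimensional diffusions they follow from the Ray–Knight and Girsanov theorems, and for stationary Gaussian processes with regular spectra see [IR]. I know of no previous result deciding whether the square root of the local time of a stable jump process is locally absolutely continuous with respect to a Gaussian law.

### New results

Let $T_V$ be the entrance time of $\bar X$ into $V$. For $A\subset E$ put
$$M(A)=\sup_{x\in A}\bar u_\alpha(x,x),\qquad c(A)=\sup_{V\subset A\text{ finite}}\int \mathbb E^z[e^{-\alpha T_V}]\,m(dz).$$

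**Theorem 1.** *Let $t,\alpha>0$. Suppose that $M(A)$ and $c(A)$ are finite, which holds for every compact $A$. Then the laws of $U(t,\cdot)|_A$ and $\eta_\alpha|_A$ are mutually absolutely continuous. The sum of their two relative entropies is at most*
$$\tfrac t2\max(\alpha,1/t)^2\,M(A)\,c(A).$$

Thus the main theorem of [EFK] holds with $S_\alpha=0$.

The principal result concerns the second perturbation. Call $\bar X$ *stable-like of index* $\beta\in(1,2)$ if $X$ is a Lévy process on $\mathbb R$ and $\bar X$ has exponent
$$\psi(\xi)=\int(1-\cos\xi z)\,\nu(dz),$$
where $\nu$ has, on $[-1,1]$, a density bounded above and below by positive multiples of $|z|^{-1-\beta}$. This includes stable, tempered stable and truncated stable processes. The standing hypotheses then hold [EFK, §4], and $U(t,\cdot)$ and $L$ have continuous versions [MR].

**Theorem 2.** *Let $\bar X$ be stable-like of index $\beta$, with any starting point. Let $t,T>0$, and let $I$ be a nondegenerate compact interval. Define a measure on $C(I)$ by*
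$$\mu=\mathbb P\Big(\sqrt{2L_T}\,\big|_I\in\cdot\ ,\ \min_IL_T>0\Big).$$

*(a) If $3/2<\beta<2$, then $\mu$ is absolutely continuous with respect to the law of $U(t,\cdot)|_I$.*

*(b) If $1<\beta\le3/2$, then $\mu$ is singular with respect to that law.*

So for $\beta>3/2$, *every* almost sure property of $U(t,\cdot)|_I$ holds for $\sqrt{2L_T}|_I$ on the event that the latter is positive. For $\beta\le3/2$ this fails, although the two fields have the same Hölder regularity. The reverse absolute continuity in (a) is not claimed. At a fixed time it is prevented by the constraint $\int_IL_T^x\,dx\le T$.

To prove (a), we compute the logarithmic derivative of the density of $\sqrt{2L}$ on a fine grid and show that it is nearly the Gaussian one. This requires the conditional means of the edge-crossing numbers given the local times. Densities of discrete local times are studied in [BHK, HKST], and paths conditioned on their local times in [D]. Our main tool is reversal of a path segment. This is a classical operation on Euler tours, akin to the rewiring of loop soups discussed in [W].

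## 2. Proof of Theorem 1

Write $u=\bar u_\alpha$, and let $-\mathsf H$ be the self-adjoint generator of $\bar X$. The squared $L^2(m)$ norm of $\bar p_s(x,\cdot)$ is $\bar p_{2s}(x,x)$. This is finite for almost every $s$, hence for every $s>0$ by contractivity.

The vectors $(\alpha+\mathsf H)^{-1/2}\bar p_s(x,\cdot)$ have inner products $\int_0^\infty e^{-\alpha v}\bar p_{v+s+s'}(x,y)\,dv$. They therefore converge, as $s\downarrow0$, to vectors $k_x$ with $(k_x,k_y)=u(x,y)$. Put $F(\lambda)=(\alpha+\lambda)(1-e^{-t\lambda})/\lambda$, which is bounded and bounded away from zero on $[0,\infty)$. The same limit gives
$$(k_x,F(\mathsf H)k_y)=\int_0^t\bar p_s(x,y)\,ds,\qquad (k_x,(\alpha+\mathsf H)^{-1}k_y)=\int u(x,z)u(z,y)\,m(dz).\tag{1}$$

Let $\varphi=\lambda/(e^{t\lambda}-1)\in(0,1/t]$. Then $F=(\lambda+\alpha)/(\lambda+\varphi)$ and $\lambda+\varphi\ge1/t$, so
$$F+\frac1F-2=\frac{(\alpha-\varphi)^2}{(\lambda+\varphi)(\lambda+\alpha)}\le\frac{t\max(\alpha,1/t)^2}{\lambda+\alpha}.\tag{2}$$

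Fix a finite $V\subset A$, and let $\Pi$ be the projection onto the span of $\{k_x:x\in V\}$. Choose an orthonormal basis $(e_i)$ of this span that diagonalizes $\Pi F(\mathsf H)\Pi$, with eigenvalues $b_i$. The two relative entropies of the marginals on $V$ add up to $\frac12\sum_i(b_i+b_i^{-1}-2)$.

By Cauchy–Schwarz, $b_i^{-1}\le(e_i,F(\mathsf H)^{-1}e_i)$. By (1) and (2), the sum of the entropies is therefore at most $\frac t2\max(\alpha,1/t)^2$ times
$$\sum_i(e_i,(\alpha+\mathsf H)^{-1}e_i)=\int\|\Pi k_z\|^2\,m(dz).$$

Put $h_x(z)=\mathbb E^z[e^{-\alpha T_V};\bar X_{T_V}=x]$. The strong Markov property gives $u(z,y)=\sum_{x\in V}h_x(z)u(x,y)$ for $y\in V$. Hence $\Pi k_z=\sum_xh_x(z)k_x$, and
$$\|\Pi k_z\|^2\le M(A)\,\mathbb E^z[e^{-\alpha T_V}].$$
Relative entropy is the supremum of the relative entropies of finite-dimensional marginals. This proves the bound, and so the equivalence.

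Finally, let $A$ be compact. Then $M(A)<\infty$. Since $u$ is continuous and positive on the diagonal, some finite positive combination $f=\sum_ic_iu(\cdot,y_i)$ is at least $1$ on $A$. As $f$ is $\alpha$-excessive, $\mathbb E^z[e^{-\alpha T_V}]\le f(z)$. Thus $c(A)\le\sum_ic_i/\alpha<\infty$. ∎

## 3. Preliminaries for Theorem 2

From now on $\bar X$ is stable-like and starts at $a$. By Theorem 1 we may replace $U(t,\cdot)$ by $\eta=\eta_1$. Positive constants $c,C$ depend only on the process and on $I$.

Write $u(x-y)=\bar u_1(x,y)$, $u_0=u(0)$, and
$$R_{xy}=R(x-y)=2\big(u_0-u(x-y)\big)=\mathbb E(\eta_x-\eta_y)^2.$$
The Fourier transform of $u$ is $1/(1+\psi)$, and $1+\psi(\xi)\asymp1+|\xi|^\beta$. Consequently
$$R(h)\asymp|h|^{\beta-1},\qquad |u(x+h)-u(x)|\le C|h|^{\beta-1}\qquad(|h|\le1).\tag{3}$$

Let $\zeta$ be an independent exponential time of mean one, and put
$$\ell=L_\zeta,\qquad\phi=\sqrt{2\ell}.$$
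Each $\ell_x$ is stochastically dominated by an exponential variable of mean $u_0$. We take $\eta$ independent of $(\bar X,\zeta)$.

The next lemma reduces both parts of Theorem 2 to the time $\zeta$.

**Lemma 3.** *Let $\mathcal N\subset C(I)$ be a Borel set of strictly positive functions. If $\mathbb P(\ell|_I\in\mathcal N)=0$, then $\mathbb P(L_T|_I\in\mathcal N)=0$ for every $T>0$.*

*Proof.* Suppose the last probability is positive. On that event $L_T$ is positive just outside $I$, so $\bar X$ spends positive time outside $I$. Hence there are $s<T$ and $\rho,p>0$ with
$$\mathbb P\big(L_T|_I\in\mathcal N,\ \operatorname{dist}(\bar X_s,I)>\rho\big)=4p.$$
Choose $0<\delta<T-s$ so that $\mathbb P(\sup_{v\le2\delta}|\bar X_v-\bar X_0|\ge\rho)<p$. For $0\le h\le\delta$ set
$$\tilde L_h=L_s+L_{T+h}-L_{s+\delta+h}.$$
On $\{\operatorname{dist}(\bar X_s,I)>\rho\}$ we have $\tilde L_h=L_{T+h}$ on $I$, except with probability less than $p$.

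By the Markov property, the laws of $(\bar X_s,\tilde L_h)$ and $(\bar X_s,\tilde L_0)$ differ in total variation by at most $\|\bar p_{\delta+h}(0,\cdot)-\bar p_\delta(0,\cdot)\|_1$. This tends to $0$ with $h$, by Scheffé's lemma. So $\mathbb P(L_{T+h}|_I\in\mathcal N)\ge p$ for all small $h$, contradicting the hypothesis. ∎

### The chain on a grid

For a large integer $j$, put
$$r=2^{-j},\qquad\varepsilon=r^{\beta-1},\qquad\mathbb G=\mathbb G_j=r\mathbb Z.$$
Kill $\bar X$ at $\zeta$ and time-change it by $\sum_{x\in\mathbb G}L^x$. The result is a continuous-time Markov chain on $\mathbb G$, with total occupation times $\ell|_{\mathbb G}$ and Green function $u$.

This chain has symmetric jump rates $W_{xy}=W(x-y)$, with $W(0)=0$, and a killing rate $\kappa>0$. Let $\Lambda=\kappa+\sum_zW(z)$. The matrix $H=\Lambda\,\mathrm{Id}-W$ is the inverse of $u|_{\mathbb G\times\mathbb G}$.

**Lemma 4.** *We have $\kappa\asymp r$ and $\Lambda\asymp W(r)\asymp1/\varepsilon$. Moreover,*
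$$\sum_{|z|\ge b}W(z)\le Crb^{-\beta}\quad(r\le b\le1),\qquad W(z)\ge cr^2|z|^{-1-\beta}\quad(r\le|z|\le\tfrac12).\tag{4}$$

*Proof.* Poisson summation gives
$$\kappa+\sum_zW(z)(1-\cos\xi z)=r\Big(\sum_{k\in\mathbb Z}\frac1{1+\psi(\xi+2\pi k/r)}\Big)^{-1}\le r(1+\psi(\xi)).$$
Taking $\xi=0$ gives $\kappa\asymp r$. Averaging over $\xi\in[0,2/b]$ gives the first bound in (4), and hence $\Lambda\le C/\varepsilon$.

The mean holding time $1/\Lambda$ is at most the mean local time at $0$ before the killed process hits $r$. The latter is $u_0-u(r)^2/u_0\le R(r)$. So $\Lambda\ge c/\varepsilon$.

For the last bound, let $h(b)$ be the probability that the killed process, started at $b\in\mathbb R$, first enters $\mathbb G$ at $z$. The strong Markov property gives $h(b)=\sum_yu(b-y)H_{yz}$. By (3), $|h(b)-1|\le C\Lambda|b-z|^{\beta-1}$. Thus $h\ge1/2$ within distance $\delta r$ of $z$, for a fixed $\delta\in(0,1/4)$.

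Start $\bar X$ at $0$, and let $\tau$ be its exit time from $(-r/4,r/4)$. Removing the jumps larger than $r$ and applying Doob's inequality gives $\mathbb P(\tau\le s)\le Csr^{-\beta}$. Hence $\mathbb E(\tau\wedge\zeta)\ge cr^\beta$. By the compensation formula for jumps,
$$W(z)/\Lambda\ge\tfrac12\,\mathbb P(\tau<\zeta,\ |\bar X_\tau-z|\le\delta r)\ge cr^{1+\beta}|z|^{-1-\beta}.\qquad∎$$

A nonempty trajectory of the chain is a finite word $(v_0,t_0),\dots,(v_n,t_n)$ of sites and holding times. If $\pi_0$ is the entrance distribution, the word has probability
$$\pi_0(v_0)\,\kappa\prod_{i=1}^nW_{v_{i-1}v_i}\prod_{i=0}^ne^{-\Lambda t_i}\,dt_i.\tag{5}$$
Let $n_x$ be the number of visits to $x$, and let $N=\sum_xn_x$. Then $N$ is dominated by a geometric variable of mean $\Lambda/\kappa\le Cr^{-\beta}$. Write
$$\langle\,\cdot\,\rangle=\mathbb E\big[\,\cdot\mid\ell|_{\mathbb G}\big].$$

On the event that the set of visited sites is a given finite set $S$, formula (5) shows that $\phi|_S$ has a density. It is a sum over site sequences of nonnegative multiples of $\prod_{x\in S}\phi_x^{2n_x-1}e^{-\Lambda\phi_x^2/2}$. The power series converges almost everywhere and has nonnegative coefficients, so it converges everywhere and can be differentiated term by term. The logarithmic derivative of the density in $\phi_x$ is therefore
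$$-(H\phi)_x+s_x,\qquad\text{where}\quad s_x=\frac{2\langle n_x\rangle-1}{\phi_x}-\sum_zW_{xz}\phi_z.\tag{6}$$
The first term is the Gaussian logarithmic derivative. We now show that $s_x$ is small.

## 4. Crossing numbers given the local times

Let $k_{xy}$ count the steps $x\to y$, and set
$$K_{xy}=k_{xy}+k_{yx},\qquad J_{xy}=k_{xy}-k_{yx},\qquad w_{xy}=W_{xy}\phi_x\phi_y.$$

**Lemma 5 (switching identities).** *Let $x,y,z$ be distinct. Let $M$ be $1$ or $K_{xz}$, and let $F$ be a polynomial whose coefficients may depend on $\ell|_{\mathbb G}$. Then*
$$\big\langle(K_{xy}^2-2K_{xy}+J_{xy}^2)\,MF(K_{xy})\big\rangle=w_{xy}^2\big\langle MF(K_{xy}+2)\big\rangle,\tag{7}$$
$$W_{yz}\big\langle K_{xy}K_{xz}+J_{xy}J_{xz}\big\rangle=W_{xy}W_{xz}\,\phi_x^2\,\langle K_{yz}\rangle.\tag{8}$$

*Proof.* Mark a step $v_1\to v_2$ and a later step $v_3\to v_4$. Reverse the part of the word between them, together with its holding times. The marked steps become $v_1\to v_3$ and $v_2\to v_4$.

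We interpret a "step" $v\to v$ as a marked instant within a holding period at $v$. When the two adjacent holding times are merged, $dt\,dt'$ becomes Lebesgue measure for their sum times Lebesgue measure for the marked instant.

This operation is an involution. It preserves $\ell|_{\mathbb G}$, the first and last sites, and all unmarked steps up to orientation. It therefore preserves the measure (5) with the rates of the marked steps omitted.

For (7), mark two traversals of $\{x,y\}$ in the same direction. The number of choices is
$$\binom{k_{xy}}2+\binom{k_{yx}}2=\tfrac14(K_{xy}^2-2K_{xy}+J_{xy}^2).$$
The images are the words with one marked instant at $x$ and one at $y$, in either order. These marks have total measure $\ell_x\ell_y$. The count $K_{xy}$ drops by two and the other counts $K$ are unchanged. Since $4W_{xy}^2\ell_x\ell_y=w_{xy}^2$, we get (7).

For (8), mark one traversal of $\{x,y\}$ and one of $\{x,z\}$, both leaving $x$ or both entering $x$. There are $\frac12(K_{xy}K_{xz}+J_{xy}J_{xz})$ choices. The images are the words with a marked instant at $x$ and a marked traversal of $\{y,z\}$, in either order and either direction. These marks have total measure $\ell_xK_{yz}$. ∎

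For the rest of this section and in §5, assume $3/2<\beta<2$. Write $Y=\tilde O(b)$ if $|Y|\le j^Cb$. Call a quantity *negligible* if it is $O(e^{-cj^2})$. A negligible quantity remains so after multiplication by any fixed power of $1/r$.

Put $d=r^{1-\beta/2}$, so that $d^2=r/\varepsilon$. For $o\in\mathbb G$ let
$$B=\mathbb G\cap[o-2d,o+2d],\qquad\Omega_o=\{\phi\ge1/j\text{ on }B\}.$$
All estimates are uniform in $o$.

**Lemma 6.** *There are σ-fields $\mathcal H_x$ and $\mathcal H_{xz}$, for which $\ell|_{\mathbb G}$ and all the counts $K$ are measurable, such that the following holds outside an event of negligible probability. For all distinct $x,z\in B$,*
$$\phi_x\le j,\qquad\ell_x-\ell_z=\tilde O\big(\sqrt{R_{xz}}\big).\tag{9}$$
*On $\Omega_o$, for all distinct $x,y,z\in B$ with $|x-y|=r$,*
$$K_{xy}=w_{xy}+\tilde O(\varepsilon^{-1/2}),\tag{10}$$
$$\mathbb E[J_{xy}^2\mid\mathcal H_x]=w_{xy}(1-W_{xy}R_{xy})+\tilde O(\varepsilon^{-1/2}),\tag{11}$$
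$$\mathbb E[J_{xy}J_{xz}\mid\mathcal H_{xz}]=-K_{xz}\Big(\tfrac12W_{xy}(R_{xy}+R_{xz}-R_{yz})+\tilde O\big(\sqrt{R_{xz}}\big)\Big).\tag{12}$$

*Proof.* By a union bound it suffices to treat fixed sites. The exponential tail of $\ell_x$ gives $\phi_x\le j$.

Let $A=\{x\}$ or $A=\{x,z\}$, and cut the trajectory at its holding periods in $A$. The pieces leaving $v\in A$, indexed by the local time at $v$, can be realized as the points up to time $\ell_v$ of a Poisson point process. Apply the maximal Bernstein inequality to this process on $[0,j^2]$. For any class of pieces of intensity $\lambda$, the number that occur is
$$\lambda\ell_v+\tilde O(1+\sqrt\lambda)\tag{13}$$
outside an event of negligible probability. By symmetry of $W$, the intensity of pieces returning to $A$ is invariant under reversal.

*Proof of (9) and (10).* Take $A=\{x,z\}$, and call a piece joining its two sites a *crossing*. Inverting the Green matrix on $A$ shows that crossings in each direction have intensity
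$$\lambda=\frac{u(x-z)}{u_0^2-u(x-z)^2}\asymp\frac1{R_{xz}}.$$
The numbers of crossings in the two directions differ by at most one, so (13) gives (9). On $\Omega_o$ it follows that $\phi_x-\phi_z=\tilde O(\sqrt{R_{xz}})$.

Again by (13), $K_{xy}=W_{xy}(\ell_x+\ell_y)+\tilde O(\varepsilon^{-1/2})$. Also
$$W_{xy}(\ell_x+\ell_y)-w_{xy}=\tfrac12W_{xy}(\phi_x-\phi_y)^2=\tilde O(1).$$
This proves (10).

*Proof of (11).* Take $A=\{x\}$. Let $\mathcal H_x$ record the trajectory up to reversal of its individual excursions from $x$ to $x$. Given $\mathcal H_x$, their orientations are independent and uniform.

An excursion contributes $\pm1$ to $J_{xy}$ if exactly one of its first and last steps uses $\{x,y\}$. Otherwise it contributes $0$. The initial and final pieces together contribute at most $1$ in absolute value. Hence $\mathbb E[J_{xy}^2\mid\mathcal H_x]$ is within $1$ of the number of contributing excursions.

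From $y$, the probability of reaching $x$ is $u(r)/u_0$. The mean time at $y$ before reaching $x$ or being killed is $u_0-u(r)^2/u_0$. The contributing excursions therefore have intensity
$$2W_{xy}\frac{u(r)}{u_0}-2W_{xy}^2\Big(u_0-\frac{u(r)^2}{u_0}\Big)=2W_{xy}(1-W_{xy}R_{xy})+O(1).$$
Now use (13) and (9).

*Proof of (12).* Take $A=\{x,z\}$. Let $\mathcal H_{xz}$ record the trajectory up to two kinds of operation: reversing excursions from $A$ that go from $x$ to $x$, and permuting the crossings, each being oriented to fit its new position. These operations preserve (5).

Let $q$ be the number of crossings, and let $\sigma_1,\dots,\sigma_q=\pm1$ be their directions, with $+1$ meaning $x\to z$. The signs alternate, so $\sigma=\sum_i\sigma_i\in\{-1,0,1\}$. Read the $i$th crossing from $x$ to $z$. Let $f_i$ indicate that its first step goes to $y$, and let $f_i'$ indicate that it is the single step $x\to z$. Then
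$$f_if_i'=0,\qquad\sum_if_i'=K_{xz},\qquad J_{xz}=\sum_i\sigma_if_i'.$$

After averaging over reversals, $J_{xy}$ becomes $\sum_i\sigma_if_i+J_0$. Here $|J_0|\le1$ comes from the initial and final pieces. Put $q'=\sum_if_i$. For $q\ge2$, averaging over permutations gives
$$\mathbb E[J_{xy}J_{xz}\mid\mathcal H_{xz}]=K_{xz}\Big(\frac{(\sigma^2-q)q'}{q(q-1)}+\frac{J_0\sigma}q\Big)=-K_{xz}\Big(\frac{q'}q+O(1/q)\Big).$$

Crossings with $f_i=1$ have intensity $\lambda'=W_{xy}h$ in each direction, where
$$h=\frac{u_0\,u(y-z)-u(x-z)\,u(r)}{u_0^2-u(x-z)^2}$$
is the probability of reaching $z$ before $x$ from $y$. We have $\lambda'\le\lambda$ and $\lambda\ge r^{-c}$. So on $\Omega_o$, (13) gives $q\ge\lambda/(2j^2)$ and $q'/q=\lambda'/\lambda+\tilde O(\lambda^{-1/2})$. Finally, by (3),
$$\frac{\lambda'}\lambda=W_{xy}\Big(\frac{u_0\,u(y-z)}{u(x-z)}-u(r)\Big)=\tfrac12W_{xy}(R_{xy}+R_{xz}-R_{yz})+O(R_{xz}).\qquad∎$$

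Let $e_o\in\{0,1,2\}$ be the number of ends of the trajectory located at $o$. Thus $\sum_oe_o\le2$.

**Proposition 7.** $\ \mathbb E[s_o^2;\Omega_o]\le j^C(\varepsilon+\mathbb Ee_o)$.

*Proof.* Since $2n_o=\sum_zK_{oz}+e_o$,
$$\phi_os_o=\sum_{z\ne o}\big(\langle K_{oz}\rangle-w_{oz}\big)-1+\langle e_o\rangle.\tag{14}$$

Let $\mathcal B$ be the exceptional event of Lemma 6. By Cauchy–Schwarz, $\mathbb E[(1+N)^4;\mathcal B]$ is negligible. By Markov's inequality, there is an $\ell|_{\mathbb G}$-measurable event $\Omega'\subset\Omega_o$, with $\mathbb P(\Omega_o\setminus\Omega')$ negligible, on which (9) holds and $\langle(1+N)^4\mathbf 1_{\mathcal B}\rangle$ is negligible. As $\mathbb E[s_o^4;\Omega_o]\le r^{-C}$, it suffices to work on $\Omega'$.

On $\Omega'$, every integrand below is bounded by $r^{-C}(1+N)^4$. We may therefore use (10)–(12) inside $\langle\cdot\rangle$, with negligible additive errors. By (4), $w_{xz}\ge r^3$ for distinct $x,z\in B$, so these errors are only ever multiplied by powers of $1/r$. We omit them from the notation. Put
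$$g(x,z)=g(z,x)=\langle K_{xz}\rangle/w_{xz}.$$

*Step 1: neighbouring sites.* Let $x,y\in B$ with $|x-y|=r$, and drop the subscript $xy$. Put $\Delta=K-w$, and let $M$ be $1$ or $K_{xz}$. Apply (7) with $F=1$ and with $F=\Delta$. Replace $J^2$ by its conditional expectation (11), and use (10). This gives
$$\big\langle M\big(2w\Delta+\Delta^2-w(1+WR)+\tilde O(\varepsilon^{-1/2})\big)\big\rangle=0,$$
$$\big\langle M\big(2w\Delta^2+\tilde O(\varepsilon^{-3/2})\big)\big\rangle=2w^2\langle M\rangle.$$
Since $1/w=\tilde O(\varepsilon)$, the second identity gives $\langle M\Delta^2\rangle=(w+\tilde O(\varepsilon^{-1/2}))\langle M\rangle$. Substituting into the first,
$$\langle MK_{xy}\rangle=\Big(w_{xy}+\tfrac12W_{xy}R_{xy}+\tilde O(\sqrt\varepsilon)\Big)\langle M\rangle.\tag{15}$$
In particular, $g(x,y)=1+R_{xy}/(2\phi_x^2)+\tilde O(\varepsilon^{3/2})$.

*Step 2: moving an endpoint.* Identity (8) says that
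$$g(y,z)=\frac{\langle K_{xy}K_{xz}+J_{xy}J_{xz}\rangle}{w_{xy}w_{xz}}.$$
Insert (15) and (12), and use (9) to replace $\phi_x\phi_y$ by $\phi_z^2$. For distinct $x,y,z\in B$ with $|x-y|=r$, we obtain
$$g(y,z)=g(x,z)\Big(1+\frac{R_{yz}-R_{xz}}{2\phi_z^2}+\tilde O\big(\varepsilon\sqrt{R_{xz}}\big)\Big).\tag{16}$$
By (3), the factor in parentheses is $1+\tilde O(\varepsilon)$.

*Step 3: short edges.* Let $0<|z-o|=kr\le d^2$, so that $k\varepsilon\le1$. Start from Step 1 and apply (16) $k-1$ times, keeping the endpoint $o$ fixed. The logarithms of the factors telescope, up to a total error $\tilde O(k\varepsilon\sqrt{R_{oz}})$. Since $R_{oz}\le\min(Ck\varepsilon,r^c)$, exponentiating gives
$$g(o,z)=1+\frac{R_{oz}}{2\phi_o^2}+\tilde O\big(k\varepsilon\sqrt{R_{oz}}\big).$$
By (9) and (3),
$$\langle K_{oz}\rangle-w_{oz}=W_{oz}\Big(\tfrac12R_{oz}+\tilde O\big(\varepsilon^{3/2}k^{(\beta+1)/2}\big)\Big).$$
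By (4), the rates with $k\le|z-o|/r<2k$ add up to at most $C\varepsilon^{-1}k^{-\beta}$. Summing over dyadic $k$ and using $\beta>1$, the total error is $\tilde O(\sqrt\varepsilon)$.

The identity $Hu=\mathrm{Id}$ gives $\frac12\sum_zW_{oz}R_{oz}=1-\kappa u_0$. Also, because $\beta>3/2$,
$$\sum_{|z|>d^2}W(z)\le C\varepsilon^{\beta-1}\le C\sqrt\varepsilon.\tag{17}$$
It follows that
$$\sum_{0<|z-o|\le d^2}\big(\langle K_{oz}\rangle-w_{oz}\big)=1+\tilde O(\sqrt\varepsilon).\tag{18}$$

*Step 4: long edges.* We show that the remaining part of the sum in (14) has norm $\tilde O(\sqrt\varepsilon)$ in $L^2(\Omega')$. For the terms $w_{oz}$, this follows from (17) and the bound $\mathbb E\phi_z^2\le2u_0$.

For a set $S$ of directed edges, let $k_S$ count the steps in $S$, and let $W(S)$ be the sum of their rates. The compensator of $k_S$ is $\sum_{(x,y)\in S}W_{xy}\ell_x$, so
$$\mathbb Ek_S^2\le C\big(W(S)+W(S)^2\big).\tag{19}$$
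The edges at $o$ of length greater than $d$ have total rate at most $Crd^{-\beta}\le C\varepsilon$. So (19) handles them.

Now let $d^2<|z|\le d$, and put $b=\lceil\varepsilon^{-1/2}\rceil$. For $0\le i<b$, use (16) $2i$ times to translate both endpoints. This gives $g(o,o+z)\le2g(o+ir,o+ir+z)$, and hence
$$\langle K_{o,o+z}\rangle\le2j^4\langle K_{o+ir,o+ir+z}\rangle.$$
Sum over $z$ and average over $i$. The result is at most $2j^4b^{-1}\langle k_S\rangle$, where $S$ consists of all the translated edges, in both directions. By (17), $W(S)\le C$. By (19), this contribution also has norm $\tilde O(\sqrt\varepsilon)$.

Combining these bounds with (14), (18) and $\mathbb E\langle e_o\rangle^2\le2\mathbb Ee_o$ proves the proposition. ∎

## 5. Proof of Theorem 2(a)

We reveal $\phi$ one dyadic generation at a time. Let $I_j$ be the closed $1/j$-neighbourhood of $I$. Fix a large $j_0$, and for $j\ge j_0$ set
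$$V_j=\bigcup_{i=j_0}^j(\mathbb G_i\cap I_i),\qquad\mathcal E_j=\{\phi\ge j^{-1/2}\text{ on }\mathbb G_j\cap I_j\}.$$

Let $\Pi_jf(x)=\mathbb E^x[e^{-T_{V_j}}f(\bar X_{T_{V_j}})]$. As in §2, $\Pi_j\eta$ is the conditional expectation of $\eta$ given $\eta|_{V_j}$. Define
$$\phi^{[j]}=\Pi_j\phi+(\eta-\Pi_j\eta).$$
This field equals $\phi$ on $V_j$, and elsewhere it is sampled from the Gaussian conditional law. Its values are uniformly bounded in $L^2$. Below, $\|\cdot\|_{\rm TV}$ denotes total variation distance.

**Lemma 8.** *For $j>j_0$, with $C$ independent of $j_0$,*
$$\big\|\mathbb P(\phi|_{V_j}\in\cdot\,;\mathcal E_{j-1})-\mathbb P(\phi^{[j-1]}|_{V_j}\in\cdot\,;\mathcal E_{j-1})\big\|_{\rm TV}\le\tau_j:=j^C\big(r^{\beta-3/2}+r^{1-\beta/2}\big).$$

*Proof.* Let $I'$ be the closed $1/(j-\frac12)$-neighbourhood of $I$. Put
$$D=(\mathbb G_j\setminus\mathbb G_{j-1})\cap I',\qquad D_0=D\cap I_j=V_j\setminus V_{j-1}.$$

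Let $\theta(x,y)$ be the probability that the chain on $\mathbb G_j$, started at $x\in D$, first leaves $D$ at $y$. For a function $f$ on $\mathbb G_j\setminus D$, let $\gamma_f$ be the Gaussian law on $\mathbb R^D$ with mean $\sum_y\theta(\cdot,y)f_y$ and inverse covariance $H_D=H|_{D\times D}$.

Since $\mathbb E[(H\eta)_x\eta_y]=\mathbf 1_{x=y}$, this is the conditional law of $\eta|_D$ given that $\eta=f$ on $\mathbb G_j\setminus D$. Both neighbours of each site of $D$ lie outside $D$. Diagonal dominance and Lemma 4 therefore give
$$c/\varepsilon\le H_D\le C/\varepsilon.\tag{20}$$

*Comparison with $\gamma_\phi$.* Let $\mathcal A$ be generated by $\phi$ on $\mathbb G_j\setminus D$. Put
$$Q=[1/j,\infty)^D,\qquad\Omega=\{\phi\ge1/j\text{ on }\mathbb G_j\cap I_{j-1}\}.$$
By (9), $\mathbb P(\mathcal E_{j-1}\setminus\Omega)$ is negligible. Since $d=o(j^{-2})$, we have $\Omega\subset\Omega_x$ for every $x\in D$. On $\mathcal E_{j-1}$, each coordinate of $\gamma_\phi$ has mean at least $(W(r)/\Lambda)j^{-1/2}\ge cj^{-1/2}$ and variance at most $C\varepsilon$. So $\gamma_\phi(Q^c)$ is negligible there.

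Let $p$ be the conditional law of $\phi|_D$ given $\mathcal A$ and $\{\phi|_D\in Q\}$. By (6), the logarithm of its density with respect to $\gamma_\phi(\cdot\mid Q)$ has gradient $(s_x)_{x\in D}$.

We use the Bakry–Émery logarithmic Sobolev inequality [BGL]. It says that if $\gamma$ is a Gaussian law with inverse covariance at least $\rho$, conditioned on a convex set, then
$$\operatorname{Ent}(p\mid\gamma)\le\frac1{2\rho}\int\Big|\nabla\log\frac{dp}{d\gamma}\Big|^2dp.$$
With Pinsker's inequality, (20) and Proposition 7, this gives
$$\mathbb E\big[\|p-\gamma_\phi(\cdot\mid Q)\|_{\rm TV}^2;\Omega\big]\le C\varepsilon\sum_{x\in D}\mathbb E[s_x^2;\Omega]\le j^C\Big(\frac{\varepsilon^2}r+\varepsilon\Big)=\tilde O(r^{2\beta-3}).$$
Consequently
$$\mathbb E\big[\|\mathbb P(\phi|_D\in\cdot\mid\mathcal A)-\gamma_\phi\|_{\rm TV};\mathcal E_{j-1}\big]=\tilde O(r^{\beta-3/2}).\tag{21}$$

*Changing the values outside $I'$.* Write $\tilde\phi=\phi^{[j-1]}$. Since $V_{j-1}\subset\mathbb G_j\setminus D$, the conditional law of $\tilde\phi|_D$, given $\phi$ and the values of $\tilde\phi$ on $\mathbb G_j\setminus D$, is $\gamma_{\tilde\phi}$. Moreover $\tilde\phi=\phi$ on $(\mathbb G_j\cap I')\setminus D$.

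At each step the chain leaves $D$ with probability at least $c$. By (4), its step length, truncated at $1$, has mean at most $Cr$. The distance from $D_0$ to the complement of $I'$ is at least $cj^{-2}$. Markov's inequality therefore gives
$$\sum_{y\notin I'}\theta(x,y)\le Crj^2\qquad(x\in D_0).$$

So at each $x\in D_0$, the means of $\gamma_\phi$ and $\gamma_{\tilde\phi}$ differ by at most $Crj^2$ in $L^2$. Their marginals on $D_0$ have the same covariance matrix, which is at least $c\varepsilon$ by (20). The expected total variation distance between these marginals is thus at most
$$C\big(\varepsilon^{-1}r^{-1}r^2j^4\big)^{1/2}=Cj^2r^{1-\beta/2}.$$
Together with (21), this proves the lemma. ∎

Since $3/2<\beta<2$, we have $\sum_j\tau_j<\infty$. Let $\mathcal E_{j_0,j}=\bigcap_{i=j_0}^j\mathcal E_i$, which is determined by $\phi|_{V_j}$. Both $\phi^{[j]}$ and $\phi^{[j-1]}$ are obtained from their restrictions to $V_j$ by the same Gaussian kernel. So for Borel $A\subset C(I)$, Lemma 8 gives
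$$\mathbb P(\phi^{[j]}|_I\in A;\mathcal E_{j_0,j})\le\mathbb P(\phi^{[j-1]}|_I\in A;\mathcal E_{j_0,j-1})+\tau_j.$$
If $A$ depends on finitely many dyadic points, iteration yields
$$\mathbb P(\phi|_I\in A;\mathcal E_{j_0,\infty})\le\mathbb P(\phi^{[j_0]}|_I\in A;\mathcal E_{j_0})+\sum_{j>j_0}\tau_j.\tag{22}$$
By the monotone class theorem, (22) holds for every Borel $A$.

Suppose that $\mathbb P(\eta|_I\in A)=0$. On $\mathcal E_{j_0}$, the vector $\phi|_{V_{j_0}}$ has a Lebesgue density, and $\eta|_{V_{j_0}}$ is a nondegenerate Gaussian vector. Hence the first term on the right of (22) is zero.

The events $\mathcal E_{j_0,\infty}$ increase with $j_0$. By continuity of $\phi$, their union contains $\{\min_I\phi>0\}$. Letting $j_0\to\infty$ gives
$$\mathbb P\big(\phi|_I\in A,\ \min_I\phi>0\big)=0.$$
Lemma 3 and Theorem 1 complete the proof. ∎

## 6. Proof of Theorem 2(b)

Let $1<\beta\le3/2$. We separate the two laws by the second-order term of their quadratic variations.

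Divide $I$ into $n$ equal parts, with endpoints $x_0,\dots,x_n$. In this section $r=|I|/n$ and $R=R(r)$. By (3), $nR^2\ge c$. Write $\delta_if=f(x_{i+1})-f(x_i)$, and define
$$\Theta_n(f)=\frac1{nR^2}\sum_{i<n}\Big[(\delta_if)^2-R\big(f(x_i)+f(x_{i+1})\big)\Big].$$
Put $\chi=\eta^2/2$ and $\bar\eta_i=(\eta_{x_i}+\eta_{x_{i+1}})/2$. Direct expansion gives
$$\Theta_n(\chi)=Y_n-\frac1{4nR}\sum_i(\delta_i\eta)^2,\qquad\Theta_n(\chi+\ell)=\Theta_n(\chi)+\Theta_n(\ell)+2Z_n,\tag{23}$$
where
$$Y_n=\frac1{nR^2}\sum_i\bar\eta_i^{\,2}\big((\delta_i\eta)^2-R\big),\qquad Z_n=\frac1{nR^2}\sum_i\delta_i\chi\,\delta_i\ell.$$

**Covariance bounds.** Let $v$ be $u$ or $u^2/2$, the covariance function of $\eta$ or of $\chi$. In both cases $0\le\hat v(\xi)\le C(1+|\xi|)^{-\beta}$, because a bound of this form is preserved by convolution when $\beta>1$.

By periodization, the sequence $(v(ir-y))_{i\in\mathbb Z}$ has Fourier transform bounded by $CR(r+|\vartheta|)^{-\beta}$ for $|\vartheta|\le\pi$, uniformly in $y$. This has two consequences.

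1. The covariance matrices of $(\delta_i\eta)$ and $(\delta_i\chi)$ have operator norm at most $CR$.
2. By Parseval's identity,
$$\sup_y\sum_i|v(x_{i+1}-y)-v(x_i-y)|^2\le CR^2\int_0^\pi\frac{\vartheta^2\,d\vartheta}{(r+\vartheta)^{2\beta}}\le CR^2\log\frac1r=o(R).\tag{24}$$

By the first, $(nR)^{-1}\sum_i(\delta_i\eta)^2$ has variance $O(1/n)$. It therefore tends to $1$ in $L^2$.

We claim that
$$\sup_n\mathbb E(Y_n^2+Z_n^2)<\infty,\qquad\lim_{n\to\infty}\big(|\mathbb EY_nY_{n'}|+|\mathbb EZ_nZ_{n'}|\big)=0\quad\text{for each fixed }n'.\tag{25}$$

*The sequence $Y_n$.* Let $(\bar\eta,\delta)$ and $(\bar\eta',\delta')$ be the average and the increment of $\eta$ across two subintervals, possibly from different partitions. By stationarity, the two variables within each pair are independent. Wick's formula gives
$$\big|\mathbb E\big[\bar\eta^2(\delta^2-\mathbb E\delta^2)\,\bar\eta'^2(\delta'^2-\mathbb E\delta'^2)\big]\big|\le C\Big((\mathbb E\delta\delta')^2+(\mathbb E\delta\bar\eta')^2(\mathbb E\delta'\bar\eta)^2\Big).$$
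For $n'=n$, the two covariance bounds show that the right side sums to at most $CnR^2$. Hence $\mathbb EY_n^2\le C/(nR^2)\le C$. For fixed $n'$, it sums to $o(R)$ by (24), so $\mathbb EY_nY_{n'}\to0$.

*The sequence $Z_n$.* Kac's moment formula reads $\mathbb E\ell_x\ell_y=(u(x-a)+u(y-a))\,u(x-y)$. It gives $\mathbb E(\delta_i\ell)^2\le2u_0R$. Conditioning on $\ell$ and using the operator norm bound gives $\mathbb EZ_n^2\le C/(nR^2)\le C$. For fixed $n'$, Cauchy–Schwarz and (24) give
$$|\mathbb EZ_nZ_{n'}|\le\frac{C_{n'}}{nR^2}\sqrt R\,\sqrt{n\cdot o(R)}\longrightarrow0.$$
This proves (25).

**Averaging over scales.** Choose $n_1<n_2<\cdots$ so that the correlations in (25) between $n_k$ and each earlier $n_l$ are at most $2^{-k}$. The Cesàro averages of $Y_{n_k}$ and of $Z_{n_k}$ then tend to $0$ in $L^2$. Put $\bar\Theta_k=k^{-1}\sum_{l\le k}\Theta_{n_l}$. By (23),
$$\bar\Theta_k(\chi)\to-\tfrac14\quad\text{in probability.}$$

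Dynkin's isomorphism theorem [MR, Chapter 8] states that, for bounded measurable $F$,
$$\mathbb E\big[F(\chi+\ell)\mid\bar X_\zeta=b\big]=\frac{\mathbb E[\eta_a\eta_bF(\chi)]}{u(b-a)}.$$
So the law of $(\chi+\ell)|_I$ is absolutely continuous with respect to that of $\chi|_I$. Therefore $\bar\Theta_k(\chi+\ell)\to-\frac14$ in probability as well. The second identity in (23) now gives
$$\bar\Theta_k(\ell)\to0\quad\text{in probability.}$$

Pass to a subsequence along which $\bar\Theta_k(\chi)$ and $\bar\Theta_k(\ell)$ converge almost surely. Let $A$ be the Borel set of $f\in C(I)$ such that $\bar\Theta_k(f^2/2)\to0$ along this subsequence. Then $\phi|_I\in A$ almost surely, while $\eta|_I\notin A$ almost surely.

By Lemma 3, $\mu$ is carried by $A$. By Theorem 1, $A$ is a null set for the law of $U(t,\cdot)|_I$. ∎
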